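\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\peel}{\operatorname{Peel}}
\newcommand{\load}{\operatorname{load}}

\title{Approximating Red-Blue Set Cover by Peeling Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chlamt\'a\v{c}, Makarychev, and Vakilian that Red-Blue Set Cover with $m$ sets, $n$ red elements, and $k$ blue elements can be approximated within $O(m^{1/3}\log^{4/3}n\log k)$. Our algorithm applies one deletion rule at two levels and then runs the greedy algorithm for weighted Set Cover. It needs no linear program, rounding, or derandomization, and it achieves the slightly better ratio $O(m^{1/3}\log n\log^{2/3}k)$.

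The same rule yields short combinatorial proofs of their bounds for Minimum Monotone Satisfying Assignment (MMSA), which were obtained with a lifted LP at depth $4$ and with the ellipsoid method at larger depths.
\end{abstract}

\section{Introduction}
This paper is about the approximability of \emph{Red-Blue Set Cover}, a problem posed by \citet{carr2000}. We also consider the more general \emph{Minimum Monotone Satisfying Assignment} problem of \citet{GM97} and \citet{ABMP01}.

\begin{definition}
An instance of Red-Blue Set Cover consists of a set $R$ of $n$ red elements, a disjoint set $B$ of $k$ blue elements, and sets $S_1,\dots,S_m\subseteq R\cup B$. A solution is a subfamily whose union contains $B$. Its cost, which we wish to minimize, is the number of red elements in the union. In Partial Red-Blue Set Cover, the union need only contain a prescribed number $\hat k$ of blue elements.
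\end{definition}

\begin{definition}
An instance of MMSA$_t$ is a layered circuit with $t$ alternating layers of AND and OR gates above a layer of variables. The top layer is a single AND gate, and every gate has at least one input. The task is to satisfy the circuit while setting as few variables as possible to $1$.
\end{definition}

\paragraph{Background.}
MMSA$_2$ is Set Cover, and MMSA$_3$ is Red-Blue Set Cover. The difficulty of the latter is that sets share their costs. If we charge each set for all of its red elements and solve the resulting weighted Set Cover instance, we may charge an optimal solution $m$ times for the same element. A natural remedy is to offer the Set Cover algorithm some \emph{bundles} of sets as well, each priced by the number of red elements in its union. We show that an easily computed list of bundles reduces the loss to about $m^{1/3}$.

\subsection{Related work}
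\citet{carr2000} obtained the ratio $2\sqrt m$ for instances with one blue element per set. For general instances, \citet{peleg2007} and \citet{elkin2007} obtained $\tilde O(\sqrt m)$.\footnote{The $\tilde O$ notation suppresses factors polylogarithmic in the size of the instance.} Peleg's algorithm sets aside the red elements of high degree and then runs greedy weighted Set Cover. \citet{awasthi2010} reached the exponent $1/3$ for agnostic learning of disjunctions, but their learner is improper and so does not produce a cover.

The theorem we reprove is due to \citet{CMV23}, who gave an $O(m^{1/3}\log^{4/3}n\log k)$-approximation for Red-Blue Set Cover. They first decompose the instance into subinstances with nearly uniform set sizes and bounded degrees. In each round, they then solve an LP for every subinstance and red element, round the best solution at random, and derandomize by conditional expectations. They also gave the first nontrivial algorithms for MMSA$_t$ with $t\ge4$. We know of no other proof of these results. Recent work of \citet{GLRZ26} treats the parameterized versions of the problems.

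As for lower bounds, a ratio of $2^{\log^{1-\varepsilon}m}$ is NP-hard to achieve \citep{dinur2004}. Under the Hypergraph Dense-vs-Random Conjecture, the exponent of $m$ cannot be brought below $1/4$ \citep{CMV23}.

\paragraph{Ideas from earlier work.}
From \citet{CMV23} we keep the plan of paying for popular red elements in advance and then examining sets of similar size through a single red element. Similar steps appear in the Min $k$-Union algorithm of \citet{CDM17}. The weights $1/r$ in our Lemma~\ref{lem:fractional} are a fractional form of the averaging argument in \citet[Lemma~3.2]{CMV23}. Buying most sets in bulk and a few others individually is the idea behind the $2\sqrt m$-approximation for Min $k$-Union of \citet{CDKKR16}, who find the bulk by flows or linear programming. Our potential function is the harmonic potential familiar from cost sharing \citep{rosenthal1973,anshelevich2008}.

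\subsection{Our Results}
Our main result is a simple proof of the following theorem, which implies Theorem~1.3 of \citet{CMV23}.

\begin{theorem}\label{thm:main}
Red-Blue Set Cover has a deterministic polynomial-time $O(m^{1/3}\log n\log^{2/3}k)$-approximation algorithm.
\end{theorem}

The proof uses one procedure, which we call \emph{peeling}. Every set spreads a unit of load evenly over its red elements, and overloaded elements are deleted one at a time. Few elements are deleted. Moreover, only a few optimal sets keep any red element, because each one that does puts a full unit of load on the optimal solution. Peeling the whole instance replaces the decomposition in the earlier proof. Peeling the sets through one red element replaces the LP and its rounding. Neither step looks at the blue elements, so the bundles are computed once, before any covering begins.

To see where the exponent comes from, let $a=m^{1/3}$, ignore logarithms, and suppose that after the first peeling each set has $r$ red elements. That peeling costs $a\cdot\opt$ and leaves each red element in at most $a^2r/\opt$ sets, which we call its \emph{star}. Peeling a star gives a bundle of cost $ar$ that contains all but $a$ of the optimal sets in the star, and the exceptions cost another $ar$. Each optimal set lies in $r$ of the at most $\opt$ stars centered in the optimal solution. Taking each such star with weight $1/r$ gives a fractional cover of cost about $a\cdot\opt$.

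The method also recovers the other two algorithmic theorems of \citet{CMV23}. Here $N$ counts the gates and variables of the circuit.

\begin{theorem}[\citealp{CMV23}]\label{thm:four}
MMSA$_4$ can be approximated within $\tilde O(N^{1/3})$ in polynomial time.
\end{theorem}

\begin{theorem}[\citealp{CMV23}]\label{thm:t}
For fixed $t\ge4$, MMSA$_t$ can be approximated within $\tilde O(N^{1-\delta})$ in polynomial time, where $\delta=\frac13\cdot2^{3-\lceil t/2\rceil}$.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls the greedy algorithm. Section~\ref{sec:rb} contains the whole proof of Theorem~\ref{thm:main}, and the later sections are applications of its method. Section~\ref{sec:t} derives Theorem~\ref{thm:t} from Theorem~\ref{thm:four}, which is proved in Section~\ref{sec:four}. Appendix~\ref{sec:partial} extends Theorem~\ref{thm:main} to the partial problem.

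\section{Preliminaries}\label{sec:prelim}
We assume that the instance is feasible and that $\opt\ge1$, since otherwise the sets without red elements form a solution. We also assume that $\opt$ is known: the algorithm tries every value and keeps the best feasible solution it finds.

\paragraph{Notation.}
We identify the sets with their indices $j\in J=\{1,\dots,m\}$ and write $R_j=S_j\cap R$. Let $H_s=1+\frac12+\dots+\frac1s$, with $H_0=0$. Let $L=\lfloor\log_2n\rfloor+1$, so that $H_n\le L$ and $n<2^L$. A \emph{scale} is one of the $L$ numbers $1,2,4,\dots,2^{L-1}$. Logarithms inside $O(\cdot)$ are taken to be at least $1$.

\medskip
In weighted Set Cover, the greedy algorithm repeatedly takes a set of least cost per newly covered element. A \emph{fractional cover} gives the sets nonnegative weights so that each element lies in sets of total weight at least $1$. Its cost is the weighted sum of the costs of the sets.

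\begin{lemma}[\citealp{chvatal1979}]\label{lem:greedy}
If a weighted Set Cover instance on $k$ elements has a fractional cover of cost $W$, then the greedy cover costs at most $H_kW$.
\end{lemma}
\begin{proof}
When $u$ elements are uncovered, averaging over the fractional cover shows that some set costs at most $W/u$ per new element. So the element that is covered $u$-th from last is charged at most $W/u$.
\end{proof}

\section{A Greedy Algorithm for Red-Blue Set Cover}\label{sec:rb}
We start with the peeling procedure.

\begin{lemma}\label{lem:peel}
Given $F\subseteq J$ and $\lambda>0$, we can compute in polynomial time a set $X=\peel(F,\lambda)$ of red elements such that:
\begin{itemize}
\item[(a)] $|X|\le L|F|/\lambda$.
\item[(b)] Every $i\in R\setminus X$ has
\[
\load(i):=\sum_{j\in F:\ i\in R_j}\frac1{|R_j\setminus X|}\le\lambda .
\]
\item[(c)] For every $Z\subseteq R$, at most $\lambda|Z|$ sets $j\in F$ have $R_j\subseteq Z$ and $R_j\not\subseteq X$.
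\end{itemize}
\end{lemma}
\begin{proof}
Start with $X=\emptyset$. While some $i\notin X$ has load greater than $\lambda$, add it to $X$ and recompute the loads. At the end, (b) holds. Adding $i$ lowers the potential $\sum_{j\in F}H_{|R_j\setminus X|}$ by exactly $\load(i)>\lambda$. The potential is initially at most $L|F|$ and is never negative, which gives (a). Each set counted in (c) contributes exactly $1$ to the total load of $Z\setminus X$, and this total is at most $\lambda|Z|$ by (b).
\end{proof}

Algorithm~\ref{alg:main} has a parameter $a>0$, which we choose at the end. Only Step~1 changes the instance. After that step, both in the algorithm and in its analysis, $R$ and $R_j$ refer to the red elements that remain.

\begin{algorithm}[ht]
\caption{Peeling twice}\label{alg:main}
\begin{enumerate}
\item Let $X=\peel(J,\,a^2/\opt)$. Delete $X$ from $R$ and from every $R_j$.
\item For every $i\in R$ and every scale $r$, let
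\begin{align*}
J_{i,r}&=\{j\in J\mid i\in R_j,\ r\le|R_j|<2r\},\\
K_{i,r}&=\{j\in J_{i,r}\mid R_j\subseteq\peel(J_{i,r},\,a/\opt)\}.
\end{align*}
\item The \emph{bundles} are the families $K_{i,r}$ and the singletons $\{j\}$ for $j\in J$. A bundle $K$ costs $|\bigcup_{j\in K}R_j|$ and covers the blue elements of its sets. Cover $B$ greedily by bundles, and return all sets in the chosen bundles.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:fractional}
There is a fractional cover of $B$ by bundles that costs at most $4aL\cdot\opt$.
\end{lemma}
\begin{proof}
Fix an optimal solution of the original instance, and call its sets \emph{optimal}. Let $Z$ be the set of its remaining red elements, so $|Z|\le\opt$. By Lemma~\ref{lem:peel}(c), all optimal sets in $J_{i,r}$ belong to $K_{i,r}$, with at most $a$ exceptions. For every $i\in Z$ and every scale $r$, add weight $1/r$ to $K_{i,r}$ and to the singleton of each exception. Also give weight $1$, at no cost, to each $\{j\}$ with $R_j=\emptyset$.

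An optimal set $j$ with $r\le|R_j|<2r$ lies in $J_{i,r}$ for each of the at least $r$ elements $i\in R_j\subseteq Z$. So every optimal set lies in bundles of total weight at least $1$. Since the optimal sets cover $B$, the weights form a fractional cover.

To bound its cost, fix $i\in Z$. Lemma~\ref{lem:peel}(b), applied to Step~1, gives
\[
\sum_r\frac{|J_{i,r}|}{r}\le\sum_{j:\ i\in R_j}\frac2{|R_j|}\le\frac{2a^2}{\opt}.
\]
By Lemma~\ref{lem:peel}(a), the bundle $K_{i,r}$ costs at most $L|J_{i,r}|\cdot\opt/a$. Each exception costs less than $2r$. Hence the weights added for $i$ cost at most
\[
\sum_r\frac1r\left(\frac{L\cdot\opt}{a}\,|J_{i,r}|+a\cdot2r\right)
\le\frac{L\cdot\opt}{a}\cdot\frac{2a^2}{\opt}+2aL=4aL .
\]
Summing over $i\in Z$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $m+nL$ bundles, so the algorithm runs in polynomial time. Every red element in its output lies in $X$ or is paid for by a chosen bundle. By Lemmas~\ref{lem:peel}(a), \ref{lem:fractional}, and~\ref{lem:greedy}, the output costs at most
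\[
\left(\frac{m}{a^2}+4aH_k\right)L\cdot\opt .
\]
Any rational $a$ within a factor of $2$ of $(m/H_k)^{1/3}$ makes this $O(m^{1/3}LH_k^{2/3})\cdot\opt$.
\end{proof}

\section{Reducing the Depth of MMSA\texorpdfstring{$_t$}{t}}\label{sec:t}
It suffices to treat even $t$, since for odd $t$ we can put an OR gate with one input above each variable. Denote the last three layers by $J$ (AND gates), $R$ (OR gates), and $S$ (variables). Let $m=|J|$ and $n=|R|$, and define $L$ as before. Let $R_j\subseteq R$ be the inputs of $j\in J$, and let $\Gamma(h)\subseteq R$ be the gates fed by $h\in S$. A set $Z\subseteq S$ \emph{satisfies} $j$ if $R_j\subseteq\bigcup_{h\in Z}\Gamma(h)$.

To peel in this setting, each gate $j$ keeps a set $U_j$ of pending inputs, initially $R_j$. The \emph{share} of $h$ in $j$ is $p_{jh}=|U_j\cap\Gamma(h)|/|U_j|$, or $0$ if $U_j=\emptyset$. Two properties follow directly from the definition.
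\begin{itemize}
\item[(P1)] Removing $\Gamma(h)$ from $U_j$ lowers $H_{|U_j|}$ by at least $p_{jh}$.
\item[(P2)] If $Z$ satisfies $j$ and $U_j\ne\emptyset$, then $\sum_{h\in Z}p_{jh}\ge1$.
\end{itemize}

\begin{lemma}\label{lem:peel-var}
Given $F\subseteq J$ and $\lambda>0$, we can compute in polynomial time a set $X\subseteq S$ with $|X|\le L|F|/\lambda$, such that every $Z\subseteq S$ satisfies at most $\lambda|Z|$ gates of $F$ that $X$ does not satisfy.
\end{lemma}
\begin{proof}
While some $h$ has $\sum_{j\in F}p_{jh}>\lambda$, add $h$ to $X$ and remove $\Gamma(h)$ from every $U_j$. By (P1), each step lowers $\sum_{j\in F}H_{|U_j|}\le L|F|$ by more than $\lambda$, which bounds $|X|$. At the end, by (P2), each gate satisfied by $Z$ but not by $X$ contributes at least $1$ to $\sum_{h\in Z}\sum_{j\in F}p_{jh}\le\lambda|Z|$.
\end{proof}

The following recursion is Lemma~4.1 of \citet{CMV23}. We follow their outline, with Lemma~\ref{lem:peel-var} in place of the LP and its separation oracle.

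\begin{lemma}\label{lem:depth}
Let $t\ge6$ be even. An $A$-approximation for MMSA$_{t-2}$ on circuits of size at most $N$, where $A\le N$, yields an $O(\sqrt{NA}\log N)$-approximation for MMSA$_t$ on circuits of size at most $N$.
\end{lemma}
\begin{proof}
Let $a=\lceil\sqrt{N/A}\rceil$, and take $X$ from Lemma~\ref{lem:peel-var} with $F=J$ and $\lambda=a/\opt$. For each $j\in J$, use greedy Set Cover to find a set $P_j\subseteq S$ that satisfies $j$. Now delete the last two layers. Replace $j$ by the constant $1$ if $X$ satisfies it. Otherwise, replace it by the constant $0$ if $|P_j|>L\cdot\opt$, and by a variable if $|P_j|\le L\cdot\opt$.

Consider the gates of $J$ that an optimal solution satisfies. None of them becomes $0$, by Lemma~\ref{lem:greedy}, and at most $a$ become variables, by Lemma~\ref{lem:peel-var}. After propagating constants, we therefore have either the constant $1$ or an MMSA$_{t-2}$ instance with optimum at most $a$. In both cases we find a satisfying set $J'\subseteq J$ with $|J'|\le aA$. By monotonicity, $X\cup\bigcup_{j\in J'}P_j$ satisfies the original circuit. Its size is at most $(N/a+aA)L\cdot\opt\le3\sqrt{NA}\,L\cdot\opt$.
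\end{proof}

Theorem~\ref{thm:four} gives the ratio $\tilde O(N^{1-\delta})$ with $\delta=2/3$ at depth $4$, and each use of Lemma~\ref{lem:depth} halves $\delta$. Theorem~\ref{thm:t} follows.

\section{A Greedy Algorithm for MMSA\texorpdfstring{$_4$}{4}}\label{sec:four}
We keep the notation of Section~\ref{sec:t}, and let $B$ be the set of $k$ OR gates below the root. A gate $j$ can now be satisfied in many ways. We therefore let the first peeling also choose a private set of variables $P_j$ for each gate. The numbers $q_{jh}$ below play the part of the loads $1/|R_j|$ in Section~\ref{sec:rb}.

\begin{lemma}\label{lem:private}
Given $\lambda>0$, we can compute in polynomial time sets $X\subseteq S$ and $P_j\subseteq S$, and numbers $q_{jh}\in\{0\}\cup[1/n,1]$, for $j\in J$ and $h\in S$, such that:
\begin{itemize}
\item[(a)] $|X|\le Lm/\lambda$, and $X\cup P_j$ satisfies $j$.
\item[(b)] $\sum_jq_{jh}\le L\lambda$ for all $h$, and $q_{jh}|P_j|\le2L$ for all $j$ and $h$.
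\item[(c)] If $Z$ satisfies $j$ and $P_j\ne\emptyset$, then $\sum_{h\in Z}q_{jh}\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with $U_j=R_j$ and with $X$ and all $P_j$ empty. In phase $s=0,1,\dots,L$, apply the following rules until neither applies.
\begin{itemize}
\item If $\sum_jp_{jh}>\lambda$, add $h$ to $X$ and remove $\Gamma(h)$ from every $U_j$.
\item If $p_{jh}>2^{-s}$, add $h$ to $P_j$ and remove $\Gamma(h)$ from $U_j$ alone.
\end{itemize}
Each step shrinks some $U_j$. A nonempty $U_j$ has a nonzero share, and nonzero shares are at least $1/n>2^{-L}$. So all $U_j$ are empty after phase $L$, and $X\cup P_j$ satisfies $j$. The bound on $|X|$ follows from (P1) as before.

If $U_j$ is empty after phase $0$, then $P_j=\emptyset$, and we put $q_{jh}=0$ for all $h$. Otherwise, let $s<L$ be the last phase that ends with $U_j\ne\emptyset$, and let $q_{jh}$ be the value of $p_{jh}$ at the end of that phase. Then (P2) gives (c). Each of the $L$ possible values of $s$ contributes at most $\lambda$ to $\sum_jq_{jh}$. Finally, every addition to $P_j$ occurs by phase $s+1$, and so lowers $H_{|U_j|}\le L$ by more than $2^{-s-1}$. Thus $|P_j|\le2^{s+1}L$, while $q_{jh}\le2^{-s}$.
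\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $a=\lceil m^{1/3}\rceil$, and apply Lemma~\ref{lem:private} with $\lambda=a^2/\opt$. For every $h\in S$ and every scale $r$, let
\[
J_{h,r}=\{j\in J\mid 1/(2r)<q_{jh}\le1/r\},
\]
and let $Y_{h,r}$ be the set given by Lemma~\ref{lem:peel-var} for $F=J_{h,r}$ and $\lambda=a/\opt$. The bundles are now the sets of variables $Y_{h,r}$ and $P_j$. A bundle $P$ costs $|P|$ and covers the gates of $B$ that have an input satisfied by $X\cup P$. We cover $B$ greedily and return the union of $X$ and the chosen bundles.

Let $Z$ be an optimal solution. The gates of $J_{h,r}$ satisfied by $Z$ are also satisfied by $Y_{h,r}$, with at most $a$ exceptions. For every $h\in Z$ and every scale $r$, add weight $1/r$ to $Y_{h,r}$ and to $P_j$ for each exception $j$. Give weight $1$ to each empty $P_j$. If $Z$ satisfies $j$ and $P_j\neq\emptyset$, then the bundles $P$ for which $X\cup P$ satisfies $j$ have total weight at least $\sum_{h\in Z}q_{jh}\ge1$. So the weights form a fractional cover of $B$.

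By Lemma~\ref{lem:private}(b), we have $\sum_r|J_{h,r}|/r\le2La^2/\opt$, and $|P_j|\le4rL$ for $j\in J_{h,r}$. The weights added for one $h\in Z$ therefore cost at most
\[
\sum_r\frac1r\left(\frac{L\cdot\opt}{a}\,|J_{h,r}|+a\cdot4rL\right)\le6aL^2 .
\]
By Lemma~\ref{lem:greedy}, the output has size at most
\[
\left(\frac{Lm}{a^2}+6aL^2H_k\right)\opt=O(m^{1/3}\log^2n\log k)\cdot\opt .\qedhere
\]
\end{proof}

\appendix
\section{Extension to Partial Red-Blue Set Cover}\label{sec:partial}
Only the greedy rule in Algorithm~\ref{alg:main} changes. While $u>0$ more blue elements are needed, define the \emph{gain} of a bundle as the smaller of $u$ and the number of new blue elements it covers, and take a bundle of least cost per unit of gain.

Apply the proof of Lemma~\ref{lem:fractional} to an optimal partial solution. It gives weights of cost $W\le4aL\cdot\opt$ that fractionally cover every blue element of that solution. At least $u$ of these elements are still uncovered, and we fix exactly $u$ of them. The gain of a bundle is at least the number of fixed elements it covers, so the weighted sum of the gains is at least $u$. Some bundle therefore costs at most $W/u$ per unit of gain. As in Lemma~\ref{lem:greedy}, the chosen bundles cost at most $H_{\hat k}W\le H_kW$ in total, and we obtain the ratio of Theorem~\ref{thm:main}.

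\end{document}
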